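\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Sharp $\ell^p\to\ell^q$ estimates for the wave equation on lattice graphs of dimension at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
You and Zhan recently showed that the propagator of the discrete wave equation on $\Z^d$, $d\ge5$, has norm of order $|t|^{-(2d+1)/6}$ from $\ell^1$ to $\ell^\infty$. We determine the order of its norm from $\ell^p$ to $\ell^q$ for all $1\le p\le q\le\infty$ and all $d\ge4$. There are five regimes. The upper and lower bounds match for all large times, including the logarithmic factors at the critical exponents.
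\end{abstract}

\section{Introduction}

The wave equation on the lattice graph $\Z^d$ describes small vibrations of a crystal, and it is the standard space discretization of the Euclidean wave equation. Its nonlinear theory rests on bounds for the linear flow between $\ell^p$ spaces. These differ from the Euclidean bounds, because a lattice wave forms caustics inside the light cone.

We study the Cauchy problem
\[
\partial_t^2u=\Delta u,\qquad u(\cdot,0)=f_1,\qquad \partial_tu(\cdot,0)=f_2,
\]
where $\Delta f(x)=\sum_{|y-x|=1}(f(y)-f(x))$ on $\Z^d$. The solution is $\cos(t\sqrt{-\Delta})f_1+U(t)f_2$, where $U(t)$ is convolution with the fundamental solution
\[
G_d(x,t)=\frac1{(2\pi)^d}\int_{\T^d}e^{ix\cdot\xi}\,\frac{\sin(t\omega(\xi))}{\omega(\xi)}\,d\xi,
\qquad \omega(\xi)^2=\sum_{j=1}^d(2-2\cos\xi_j).
\]

Schultz \cite{Sch98} found the decay of $\sup_x|G_d(x,t)|$ for $d=2,3$. Bi, Cheng and Hua \cite{BCH24,BCH26} obtained $|t|^{-3/2}\log|t|$ for $d=4$ and $|t|^{-11/6}$ for $d=5$. You and Zhan \cite{YZ26} then proved that for all $d\ge5$ and large $|t|$,
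\begin{equation}\label{eq:YZ}
\|U(t)\|_{\ell^1\to\ell^\infty}=\sup_x|G_d(x,t)|\asymp|t|^{-\sigma_d},\qquad \sigma_d=\frac{2d+1}6 .
\end{equation}
These results concern one pair of exponents. The bounds we know of for other pairs are derived from them by interpolation; see \cite[Theorem 1.3]{BCH24} for $d=4$. For example, \eqref{eq:YZ} and Plancherel's theorem give $\|G_d(\cdot,t)\|_{\ell^q}\lesssim|t|^{-\sigma_d(1-2/q)}$ for $q\ge2$. For one-dimensional chains, Mielke and Patz \cite{MP10} showed that such interpolation misses the true rate, which changes form at $q=4$.

We treat all pairs. A nonzero convolution operator cannot map $\ell^p$ to $\ell^q$ when $p>q$, and $U(t)$ has the same norm for $(p,q)$ and for $(q',p')$. So it is enough to consider $p\le q\le p'$. Put
\[
\alpha=\frac1p-\frac12,\qquad \beta=\frac12-\frac1q,\qquad\text{so that }|\beta|\le\alpha\le\frac12,
\]
and define
\begin{gather*}
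\gamma_1=d\beta,\qquad \gamma_2=\frac16+\Bigl(d-\frac23\Bigr)\beta,\qquad \gamma_3=\frac{d\alpha+(d+1)\beta}3,\\
\gamma_4=d(\alpha+\beta)-1,\qquad \gamma_5=\frac{d\alpha+(3d-2)\beta-1}3,\qquad
p_d=\frac{4d}{4d-1},\qquad q_d=4+\frac2{d-2}.
\end{gather*}

\begin{theorem}\label{thm:main}
Let $d\ge4$ and $1\le p\le q\le p'$. For all sufficiently large $|t|$,
\[
\|U(t)\|_{\ell^p\to\ell^q}\asymp|t|^{-\gamma}(\log|t|)^{\nu},\qquad \gamma=\min\{\gamma_1,\gamma_2,\gamma_3,\gamma_4,\gamma_5\},
\]
with constants depending only on $d,p,q$, where
\[
\nu=\begin{cases}
1/4,& q=4\text{ and }1\le p\le p_d,\\
1/q_d,& (p,q)=(1,q_d),\\
1,& d=4\text{ and }(p,q)=(1,\infty),\\
0,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Each $\gamma_i$ is the strict minimum on an open set. The exponent $\gamma_1$ comes from nondegenerate dispersion, $\gamma_2$ from fold caustics, and $\gamma_3$ from the most degenerate frequency $\xi^*=(\pi/2,\dots,\pi/2)$. The exponents $\gamma_4$ and $\gamma_5$ come from frequencies of size $|t|^{-1}$ and $|t|^{-1/3}$. For $p=1$ the theorem reads as follows.

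\begin{corollary}\label{cor:kernel}
Let $d\ge4$. For all sufficiently large $|t|$,
\[
\|G_d(\cdot,t)\|_{\ell^q}\asymp(\log|t|)^\nu\times\begin{cases}
|t|^{-\frac d2+\frac dq},&1\le q\le4,\\
|t|^{-\frac{3d-1}6+\frac{3d-2}{3q}},&4\le q\le q_d,\\
|t|^{-\sigma_d+\frac{d+1}{3q}},&q_d\le q\le\infty,
\end{cases}
\]
where $\nu=1/q$ for $q\in\{4,q_d\}$, $\nu=1$ for $(d,q)=(4,\infty)$, and $\nu=0$ otherwise.
\end{corollary}

The case $q=\infty$ contains \eqref{eq:YZ}. For every $2<q<\infty$ the decay is faster than the interpolated bound by a power of $|t|$. The theorem also shows that the logarithm in dimension four is absent from the $\ell^p\to\ell^{p'}$ estimate for every $p>1$. The operator $\cos(t\sqrt{-\Delta})$ is treated in Corollary~\ref{cor:cos}. We do not treat $d\le3$: Lemma~\ref{lem:restriction} uses a fourth coordinate.

The proof starts from the idea of You and Zhan \cite[Lemma 3.2]{YZ26} of separating the variables by Fourier inversion in $\omega^2$. They then take absolute values in the remaining one-dimensional integral, which loses a factor $|t|^{1/2}$ at a typical point. We keep its oscillation. The second and third derivatives of its phase are controlled by two explicit sums $P$ and $Q$, and a joint sublevel estimate for these bounds the distribution function of the kernel without any classification of singularities. This settles $p=1$. For $p>1$ we also need a restriction estimate for the hypersurface $P=0$, on which the Hessian of $\omega$ degenerates. The lower bounds come from wave packets, most of them placed along this hypersurface.

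Several ingredients have precedents. The equation $P=0$ appears in \cite[Lemma 3.1]{BCH24}. Decomposing according to the distance to a fold and using its curvature is familiar from work on Fourier integral operators, such as that of Greenleaf and Seeger \cite{GS94}. Ikromov and M\"uller \cite{IM11} used Littlewood--Paley theory to remove a logarithm from a restriction estimate, as we do for $p>1$. For related lattice problems, see \cite{BG17,CI21} on the Klein--Gordon equation and \cite{Che26} on resolvent estimates.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d$, the exponents and fixed cutoff functions, and $A\asymp B$ if also $B\lesssim A$. Since $G_d$ is odd in $t$, we take $t$ large and positive, and abbreviate $U=U(t)$ and $G=G_d(\cdot,t)$. The size $|E|$ of a set is its cardinality in $\Z^d$ and its Lebesgue measure elsewhere.

\subsection{Fourier multipliers and interpolation}

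Let $\widehat f(\xi)=\sum_xf(x)e^{-ix\cdot\xi}$. The multiplier with symbol $\mu$ is denoted by $\mu(D)$, and its kernel by $\check\mu$. We write $\|\cdot\|_q$, $\|\cdot\|_{q,\infty}$ and $\|\cdot\|_{p\to q}$ for the $\ell^q$, weak $\ell^q$ and operator norms. For $q>1$, $\|\cdot\|_{q,\infty}$ is equivalent to a norm. An operator $T$ has \emph{restricted weak type} $(p,q)$ with bound $B$ if $\|T\one_E\|_{q,\infty}\le B|E|^{1/p}$ for all finite $E$.

\begin{lemma}\label{lem:interp}
Let $q_0,q_1>1$, $0<\vartheta<1$, $\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1}$, $\frac1q=\frac{1-\vartheta}{q_0}+\frac\vartheta{q_1}$ and $B=B_0^{1-\vartheta}B_1^\vartheta$.
\begin{enumerate}[label=(\roman*)]
\item Let $T$ be linear and of restricted weak type $(p_i,q_i)$ with bound $B_i$, where $p_0\ne p_1$. If $q_0\neq q_1$ and $p\le q$, then $\|T\|_{p\to q}\lesssim B$. If $q_0=q_1$, then $\|Tf\|_{q,\infty}\lesssim B\|f\|_p$.
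\item Suppose that $\|u_m\|_{q_i}\le B_im^{e_i}$ for dyadic $m$, where $e_0>0>e_1$ and $(1-\vartheta)e_0+\vartheta e_1=0$. Then $\|\sum_mu_m\|_{q,\infty}\lesssim B$.
\item If $2<q<\infty$, $a>0$, $\|u\|_2\lesssim1$ and $\|u\|_{q,\infty}\lesssim t^{-a}$, then $\|u\|_q\lesssim t^{-a}(\log t)^{1/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is real interpolation \cite[Section 5.3]{BL76}. Part (ii) is Bourgain's summation argument \cite{Bou85}: split the sum at $m_0$, apply Chebyshev's inequality with $q_0$ to the terms $m\le m_0$ and with $q_1$ to the others, and optimize $m_0$. In (iii), the values of $|u|$ below $t^{-aq/(q-2)}$ contribute $O(t^{-aq})$ to $\|u\|_q^q$. So does each of the $O(\log t)$ remaining dyadic ranges.
\end{proof}

\begin{lemma}\label{lem:LP}
Let $1<p\le2\le q<\infty$. Suppose the symbols $\mu_i$ are supported in the dyadic shells $\{\omega\asymp2^{-i}\}$, or in the distinct boxes $R$ defined in Section~\ref{sec:cutoff}. Then $\|\sum_i\mu_i(D)\|_{p\to q}\lesssim\sup_i\|\mu_i(D)\|_{p\to q}$.
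\end{lemma}

\begin{proof}
Take smooth cutoffs $\phi_i$ adapted to the shells or boxes, equal to $1$ on the support of $\mu_i$. By the Littlewood--Paley inequality \cite[Chapter 6]{Gra14}, transferred to $\Z^d$ and used in each variable separately in the case of boxes, $\|(\sum_i|\phi_i(D)f|^2)^{1/2}\|_r\lesssim\|f\|_r$ for $1<r<\infty$. For $r\le2$, Minkowski's inequality gives $\sum_i\|\phi_i(D)f\|_r^2\lesssim\|f\|_r^2$. Use this for $r=p$ and $r=q'$, together with the Cauchy--Schwarz inequality, in $\sum_i\langle\mu_i(D)\phi_i(D)f,\phi_i(D)g\rangle$.
\end{proof}

\subsection{Oscillatory integrals}

\begin{lemma}[van der Corput; {\cite[Chapter VIII]{Ste93}}]\label{lem:vdc}
Let $\Phi$ be real and smooth with $|\Phi^{(k)}|\ge L$ on an interval $I$. If $k=1$, assume that $\Phi'$ is monotone. Then
$\bigl|\int_Ie^{i\Phi}b\bigr|\lesssim_k L^{-1/k}(\sup_I|b|+\operatorname{Var}_Ib)$.
\end{lemma}

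A set defined by boundedly many polynomial inequalities of bounded degree has boundedly many connected components, and so do its projections \cite{BCR98}. The sets to which we apply Lemma~\ref{lem:vdc} are of this kind in the variables $\tau$, $\cos\xi_j$ and $\sin\xi_j$ used below. They therefore consist of $O(1)$ intervals, uniformly in all parameters. For the same reason, the functions of $\tau$ that we meet have $O(1)$ intervals of monotonicity, and our changes of variables are $O(1)$-to-one where their Jacobians do not vanish.

\section{Cutoff and one-dimensional reduction}\label{sec:cutoff}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and fix a small $\rho_0>0$. Write $U=U^{\rm low}+U^{\rm hi}$, where $U^{\rm low}$ has symbol $\chi(\omega/\rho_0)\sin(t\omega)/\omega$. Then $U^{\rm low}=U_0+\sum_\rho U_\rho$, where $\rho=2^{-k}\rho_0$ runs over $[1/t,\rho_0]$ and $U_\rho$ has symbol
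\[
\bigl(\chi(\omega/\rho)-\chi(2\omega/\rho)\bigr)\sin(t\omega)/\omega .
\]
The symbol of $U_0$ is $O(t)$ and is supported where $\omega\lesssim1/t$.

\begin{lemma}\label{lem:low}
For $0\le\beta\le\alpha\le1/2$,
\[
\|U_0\|_{p\to q}\lesssim t^{-\gamma_4},\qquad
\|U_\rho\|_{p\to q}\lesssim\rho^{d\alpha-1}\bigl(t^{d-1}\rho^{-1}+t^d\rho^2\bigr)^{-\beta}.
\]
\end{lemma}

\begin{proof}
The first bound follows from the Hausdorff--Young and H\"older inequalities. The second follows from Plancherel's theorem when $(p,q)=(2,2)$ or $(1,2)$. By interpolation, it remains to bound the kernel of $U_\rho$ by
\begin{equation}\label{eq:lowkernel}
C\rho^{d-1}(t\rho)^{-(d-1)/2}(1+t\rho^3)^{-1/2}.
\end{equation}
Use coordinates $2\sin(\xi_j/2)=rn_j$ with $|n|=1$, so that $\omega=r\asymp\rho$. The phases are $x\cdot\xi\pm tr$. If $|x|\le t/2$, integration by parts in $r$ gives $O(\rho^{d-1}(t\rho)^{-d})$, which suffices. Otherwise let $e=x/|x|$ and write
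\[
x\cdot\xi=r|x|\Bigl(e\cdot n+\frac{r^2}{24}\sum_je_jn_j^3+O(r^4)\Bigr),
\]
where the bracket is smooth in $(r^2,n,e)$. For small $\rho_0$, it has exactly two critical points on the sphere. They are nondegenerate, with critical values $\pm(1+\frac{r^2}{24}\sum_je_j^4+O(r^4))$. Stationary phase in $n$ leaves integrals
\[
\rho^{d-2}(\rho|x|)^{-(d-1)/2}\int_{r\asymp\rho}e^{i\Phi(r)}b(r)\,dr,\qquad |b|+\rho|b'|\lesssim1,\quad |\Phi''|\asymp\rho|x|.
\]
The last integral is $O(\min\{\rho,(t\rho)^{-1/2}\})$ by Lemma~\ref{lem:vdc}. This proves \eqref{eq:lowkernel}.
\end{proof}

We turn to $U^{\rm hi}$. Let $S=\omega^2/2=\sum_j(1-\cos\xi_j)$. The kernel of $U^{\rm hi}$ is $-\operatorname{Im}K$, where $K$ is the kernel of $e^{-it\omega}a(S)$ for a fixed real $a\in C_c^\infty((0,\infty))$.

Choose a smooth partition of unity $\sum_I\chi_I=1$ on $\T$, dyadic towards $\pm\pi/2$, with the following properties. Each interval $I\supset\operatorname{supp}\chi_I$ has a dyadic scale $m_I\in[t^{-1/3},1]$, with $|I|\asymp m_I$ and $|\chi_I^{(k)}|\lesssim_k m_I^{-k}$. There are $O(1)$ intervals of each scale. Two \emph{central} intervals are centred at $\pm\pi/2$ and have scale $\asymp t^{-1/3}$. For every other interval, $|\cos\theta|\asymp m_I$ on the doubled interval $2I$.

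For a box $R=I_1\times\dots\times I_d$, put $\chi_R=\prod_j\chi_{I_j}(\xi_j)$. We discard the boxes on which $a(S)$ vanishes, and take the intervals so short that $\omega\ge\rho_0/2$ on the others. After lifting $R$ to $[-2\pi,2\pi]^d$, define
\[
K_R(x)=\frac1{(2\pi)^d}\int e^{i(x\cdot\xi-t\omega)}a(S)\chi_R\,d\xi,\qquad x\in\R^d .
\]
Then $K=\sum_RK_R$ on $\Z^d$. Let $T_R$ be convolution with $K_R$ on $\Z^d$. For a given box, label the coordinates so that the scales satisfy $m_1\le\dots\le m_d$, and set
\[
m=m_1,\qquad \lambda=tm^3,\qquad M=m_3/m,\qquad \Pi=m_2\cdots m_d,\qquad H=t^{-d/2}\Pi^{-1/2}.
\]
Thus $\lambda,M\ge1$, $|R|\asymp m\Pi$ and $|R|H^2\asymp t^{-d}m$. Call $R$ \emph{regular} if none of its sides is central. If $R$ is not regular, then $\lambda\asymp1$.

Write $c_j=\cos\xi_j$ and $s_j=\sin\xi_j$, and define
\[
F(\theta)=\frac{(1-\cos\theta)^2}{\cos\theta},\qquad \Gamma(\theta)=\frac{\sin^4\theta}{\cos^3\theta},\qquad
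P=\sum_jF(\xi_j),\qquad Q=\sum_j\Gamma(\xi_j).
\]
Direct computation gives
\begin{equation}\label{eq:F}
F'=\frac{\sin^3\theta}{\cos^2\theta},\qquad F''=\frac{\sin^2\theta\,(2+\cos^2\theta)}{\cos^3\theta},\qquad
\Gamma'=\Bigl(1+\frac3{\cos^2\theta}\Bigr)F',\qquad \sum_j\frac{s_j^2}{c_j}=P+2S .
\end{equation}

Fix a compact interval $\mathcal I\subset(0,\infty)$ whose interior contains $(2\sigma)^{-1/2}$ for all $\sigma\in\operatorname{supp}a$. Let $R$ be regular and $v\in\R^d$. Let $W_v$ be the interval of those $\tau\in\mathcal I$ for which the system $\tau\sin\xi_j=v_j$ has a solution $\xi=\xi(\tau,v)$ in $R$. This solution is unique. On $W_v$ define
\[
\Psi(\tau)=-\frac1{2\tau}+v\cdot\xi-\tau S(\xi),\qquad \xi=\xi(\tau,v).
\]
We have $\partial_\tau\xi_j=-s_j/(\tau c_j)$, so $\partial_\tau P=-Q/\tau$. With \eqref{eq:F} we obtain, at $\xi=\xi(\tau,v)$,
\begin{equation}\label{eq:Psi}
\Psi'=\frac1{2\tau^2}-S,\qquad P=\tau\Psi''+2\Psi',\qquad Q=-\tau^2\Psi'''-3\tau\Psi''.
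\end{equation}

For regular $R$ and $\lambda^{-25/51}\le\eps\le1$, let $K_{R,\eps}$ be defined like $K_R$, with the additional factor $g(mP/\eps)$, where $g(u)=1-\chi(|u|)$. In the next lemma it matters only that $25/51<1/2$.

\begin{lemma}\label{lem:reduction}
\begin{enumerate}[label=(\roman*)]
\item For every box, $|K_R|\lesssim H\lambda^{1/2}$.
\item If $R$ is regular, then
\[
K_R(tv)=H\Bigl(\frac tm\Bigr)^{1/2}\int_{W_v}e^{it\Psi(\tau)}b(\tau,v)\,d\tau+O(H),
\]
where $b(\cdot,v)$ has supremum and total variation $O(1)$.
\item If $R$ is regular, then $|K_{R,\eps}|\lesssim H\eps^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $K_R$ and $K_{R,\eps}$ together. Let $w=\chi_R$ and $\eps=1$ in the first case, and $w=\chi_Rg(mP/\eps)$ in the second. By Fourier inversion in $S$, the kernel at $x=tv$ equals
\[
\frac t{(2\pi)^{d+1}}\int_\R J_0(\tau)J(\tau)\,d\tau,\quad
J_0=\int e^{it(\tau\sigma-\sqrt{2\sigma})}a(\sigma)\,d\sigma,\quad
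J=\int e^{it(v\cdot\xi-\tau S(\xi))}w(\xi)\,d\xi .
\]
Outside $\mathcal I$ we have $J_0=O_N(t^{-N}(1+|\tau|)^{-N})$, which is negligible. On $\mathcal I$, stationary phase gives $J_0=t^{-1/2}e^{-it/(2\tau)}a_1(\tau)+O(t^{-3/2})$ with $a_1$ smooth.

Let $\tau\in\mathcal I$, and write $\xi_j=\xi_j^0+m_jz_j$, where $\xi^0$ is the centre of $R$. Then $|\partial_z^kw|\lesssim_k\eps^{-|k|}$. The phase of $J$ is $\sum_j\lambda_j\phi_j(z_j)$, where
\[
\lambda_j=tm_j^3\ge\lambda,\qquad \phi_j'=(v_j-\tau\sin\xi_j)/m_j^2 .
\]
The derivatives of $\phi_j$ of order at least two are bounded, and $|\phi_j''|\asymp1$ on $2I_j$ unless $I_j$ is central. Put $B=\prod_j(tm_j)^{-1/2}=Hm^{-1/2}$. Write $w$ as an iterated integral of $\partial_{z_1}\cdots\partial_{z_d}w$ and apply Lemma~\ref{lem:vdc} in each variable, or the trivial bound in a central variable. This gives $|J|\lesssim B\eps^{-d}$.

Suppose that $|\phi_j'|\ge D\gtrsim1$ on $I_j$ for some $j$. Integrating by parts $N$ times in $z_j$ first, we get, for large $N$,
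\begin{equation}\label{eq:nonstat}
|J|\lesssim B\eps^{-d}(\lambda\eps D)^{-N}\lesssim B(\lambda D)^{-2}.
\end{equation}
Since $|\sin\xi_1|=1-O(m^2)$, we may take $D\asymp\bigl|\tau-|v_1|\bigr|/m^2$ outside the window $\bigl|\tau-|v_1|\bigr|\le Cm^2$. For $K_R$ it follows that $\int_{\mathcal I}|J|\,d\tau\lesssim Bm^2$. As $t^{1/2}Bm^2=H\lambda^{1/2}$, this proves (i).

Now let $R$ be regular. If $v_j/\tau\notin\sin(2I_j)$ for some $j$, then \eqref{eq:nonstat} applies with $D\gtrsim1$. All such $\tau$ contribute $O(H)$ to the kernel. For the remaining $\tau$, which lie in the window, each $\phi_j$ has one critical point in $2I_j$. Substitute $u_j$ for $z_j$ so that $\phi_j$ becomes a constant plus $\pm u_j^2/2$, and let $\widetilde w(u)$ be the new amplitude. By Parseval's formula and Taylor expansion of the Fourier transform of the Gaussian,
\[
J=Be^{it(v\cdot\xi-\tau S(\xi))}\sum_{|k|<N}C_k\prod_j\lambda_j^{-k_j}\,\partial_u^{2k}\widetilde w(0)+O\bigl(B\lambda^{-N}\eps^{-2N-d-1}\bigr),
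\]
where $\xi$ is the critical point. Since $\lambda\eps^2\ge\lambda^{1/51}$, the remainder is $O(B/\lambda)$ for large $N$. It contributes $O(H)$ to the kernel, and so does the error in $J_0$.

The sum over $k$ vanishes unless $\tau\in W_v$. It is a finite sum of terms $g^{(l)}(mP(\xi)/\eps)\,b_l(\tau,v)$, where $g$ is replaced by $1$ in the case of $K_R$. Here $|b_l|\lesssim1$ because $\lambda\eps^2\ge1$, and $|\partial_\tau b_l|\lesssim m^{-2}$ because the critical point satisfies $|\partial_\tau z_j|\lesssim m_j^{-2}$. Moreover $|W_v|\lesssim m^2$, and $P(\xi(\tau,v))$ has $O(1)$ intervals of monotonicity. So the sum has bounded variation, and (ii) follows.

The same formula holds for $K_{R,\eps}$, with $b=0$ unless $|P|\ge\eps/m$. By \eqref{eq:Psi}, $\max\{|\Psi'|,|\Psi''|\}\gtrsim\eps/m$ on that set. Since $t\eps/m\ge1$, Lemma~\ref{lem:vdc} bounds the integral by $C(t\eps/m)^{-1/2}$. This is (iii).
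\end{proof}

\section{The upper bound}

We begin with two lemmas on the geometry of $P$ and $Q$ in a regular box $R$. In their proofs we split $R$ into $d!$ pieces and relabel so that $|c_1|\le\dots\le|c_d|$. We still have $|c_j|\asymp m_j$.

If all $|s_j|$ are small, then every $\xi_j$ is near $0$ or $\pi$, and at least one is near $\pi$ because $\omega\ge\rho_0/2$. In that case $m\asymp1$ and $P\le-3$. Hence there is $\eps_*>0$ such that
\begin{equation}\label{eq:s1}
m|P|\le\eps_*\quad\Longrightarrow\quad |s_1|\gtrsim1,\quad |F'(\xi_1)|\asymp m^{-2},\quad|\Gamma(\xi_1)|\asymp m^{-3}.
\end{equation}

\begin{lemma}\label{lem:sublevel}
Let $R$ be regular and $0<\eps\le\delta$. Then
\[
\bigl|\{\xi\in R:\ m|P|\le\eps,\ m^3|Q|\le\delta\}\bigr|\lesssim|R|\,\eps\min\{1,M\delta\}^{2/3}.
\]
\end{lemma}

\begin{proof}
The bound $C|R|\eps$ is trivial for $\eps>\eps_*$, and otherwise follows from \eqref{eq:s1} by integrating first in $\xi_1$. So we fix a small constant $\eta>0$ and may assume that $\kappa=(M\delta)^{1/3}$ is small in terms of $\eta$.

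Put $y_j=1/c_j$. Then $F=y+y^{-1}-2$ and $\Gamma=y^3-2y+y^{-1}$. In particular $\Gamma$ is odd in $y$ and increasing for $y\ge1$. As $m^3|Q|$ is small, \eqref{eq:s1} forces $|\Gamma(\xi_2)|\gtrsim m^{-3}$, so $|s_2|\gtrsim1$ and $m_2\asymp m$. By \eqref{eq:F},
\[
\Bigl|\frac{\partial(P,Q)}{\partial(\xi_1,\xi_j)}\Bigr|=3|F'(\xi_1)F'(\xi_j)|(y_1^2-y_j^2)\asymp m^{-3}m_j^{-2}|s_j|^3(|y_1|-|y_j|).
\]
The pair $(P,Q)$ lies in a rectangle of area $4\eps\delta m^{-4}$. Changing variables with $j=2$, we see that the part of our set on which $|y_1|-|y_2|\ge\kappa/m_3$ has measure $O(|R|\eps\delta M/\kappa)=O(|R|\eps\kappa^2)$. With $j=3$, we get the same bound for the part on which $|s_3|\ge\eta$ and $|y_1|-|y_3|\ge\kappa/m$. On what remains, $|y_1|-|y_2|<\kappa/m_3$, and there are two cases.

\medskip\noindent\textbf{Case A.} $|s_3|<\eta$.

Here $m_3\asymp1$. For $j\ge3$ we have $|\Gamma(\xi_j)|\lesssim\eta^4$ and $F(\xi_j)\le C\eta^4$. The smallness of $m^3|Q|$ then forces $y_1y_2<0$. Consequently $F(\xi_1)+F(\xi_2)\le-4+|y_1|-|y_2|$, and $P\le-3$. But $|P|\le\eps/m\le M\delta/m_3\lesssim\kappa^3$. So this case does not occur.

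\medskip\noindent\textbf{Case B.} $|s_3|\ge\eta$ and $|y_1|-|y_3|<\kappa/m$.

Here $|\Gamma(\xi_2)|$ and $|\Gamma(\xi_3)|$ differ from $|\Gamma(\xi_1)|$ by $O(\kappa m^{-3})$. Whatever the signs, the sum of these three terms of $Q$ has size $\gtrsim m^{-3}$. Hence $|\Gamma(\xi_4)|\gtrsim m^{-3}$, so that $m_4\asymp m$ and $|F'(\xi_4)|\asymp m^{-2}$. Given $\xi_1$, each of $\xi_2$ and $\xi_3$ lies in a set of measure $O(\kappa m)$. Given all the other variables, the condition on $P$ confines $\xi_4$ to a set of measure $O(\eps m)$. This case also contributes $O(|R|\eps\kappa^2)$.
\end{proof}

The next lemma is a restriction estimate of Stein--Tomas type for the level sets of $P$.

\begin{lemma}\label{lem:restriction}
Let $R$ be regular and $\eps>0$. Then
\[
\int_{R\cap\{m|P|\le\eps\}}|\widehat f|^2\,d\xi\lesssim\eps\,|R|^{5/7}M^{2/7}\|f\|_{7/6}^2 .
\]
\end{lemma}

\begin{proof}
For $\eps>\eps_*$, use the H\"older and Hausdorff--Young inequalities. So assume that \eqref{eq:s1} applies. The function
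\[
\Lambda=F''/(F')^2=\cos\theta\,(2+\cos^2\theta)/\sin^4\theta
\]
has the sign of $\cos\theta$, and $|\Lambda(\xi_1)|\asymp m$. At almost every point we choose indices $(i,j)$ as follows. If $c_1c_2>0$ or $|\Lambda(\xi_2)|\ge2|\Lambda(\xi_1)|$, take $(i,j)=(1,2)$. Otherwise $|\Lambda(\xi_2)|\lesssim m$, which gives $m_2\asymp m$ and $|s_2|\gtrsim1$. In that case take $j=3$ and the index $i\in\{1,2\}$ with $c_ic_3>0$. In all cases,
\begin{equation}\label{eq:ij}
m_i\asymp m,\quad |F'(\xi_i)|\asymp m^{-2},\quad |\Lambda(\xi_i)+\Lambda(\xi_j)|\ge\tfrac12|\Lambda(\xi_j)|,\quad m_j\le Mm,\quad|s_j|\ge|s_4|.
\end{equation}

It suffices to integrate over a piece on which $(i,j)$ and the sign of $s_i$ are fixed. There the level set $P=w$ is a graph $\xi_i=h(\xi')$ over a set $\Omega_w$ in the other variables, and $d\xi\asymp m^2\,dw\,d\xi'$. As $|w|\le\eps/m$, it is enough to prove
\begin{equation}\label{eq:graph}
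\int_{\Omega_w}|\widehat f(h(\xi'),\xi')|^2\,d\xi'\lesssim\Pi^{5/7}(M/m)^{2/7}\|f\|_{7/6}^2 .
\end{equation}
Implicit differentiation, \eqref{eq:F} and \eqref{eq:ij} give
\[
|\partial_j^2h|=\frac{F'(\xi_j)^2}{|F'(\xi_i)|}\,|\Lambda(\xi_i)+\Lambda(\xi_j)|\ge\frac{|F''(\xi_j)|}{2|F'(\xi_i)|}\gtrsim\frac{m^2s_j^2}{m_j^3}\ge\frac{m\,s_4^2}{M\,m_j^2}.
\]
Consider $k(x_i,x')=\int_{\Omega_w}e^{i(x_ih(\xi')+x'\cdot\xi')}d\xi'$. For $x_i\ne0$, Lemma~\ref{lem:vdc} bounds the integral in $\xi_j$ by
\[
Cm_j\min\bigl\{1,(|x_i|s_4^2m/M)^{-1/2}\bigr\}\le Cm_j(|x_i|m/M)^{-2/5}|s_4|^{-4/5}.
\]
Since $\int_{I_4}|s_4|^{-4/5}d\xi_4\lesssim m_4$, we get $|k|\lesssim\Pi(M/m)^{2/5}(1+|x_i|)^{-2/5}$, and this is trivial for $x_i=0$.

Convolution with $k(x_i,\cdot)$ on $\Z^{d-1}$ has a bounded symbol. By interpolation, its norm from $\ell^{7/6}$ to $\ell^7$ is $O(\Pi^{5/7}(M/m)^{2/7}(1+|x_i|)^{-2/7})$. The Hardy--Littlewood--Sobolev inequality in $x_i$ now gives $\|k*f\|_7\lesssim\Pi^{5/7}(M/m)^{2/7}\|f\|_{7/6}$. The left side of \eqref{eq:graph} equals $\langle k*f,f\rangle$, so the lemma follows.
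\end{proof}

We now estimate the distribution function of $K_R$.

\begin{lemma}\label{lem:weak}
For every box,
\[
\|K_R\|_2^2\lesssim|R|,\qquad \|K_R\|_{4,\infty}^4\lesssim t^{-d}m,\qquad \|K_R\|_{6,\infty}^6\lesssim t^{-d}m\,H^2M^{2/3}\lambda^{1/3}.
\]
\end{lemma}

\begin{proof}
The first bound is Plancherel's theorem. We have $K_R=K_R*\varphi$ on $\R^d$ for a fixed Schwartz function $\varphi$. The map $u\mapsto(u*\varphi)|_{\Z^d}$ is bounded from $L^1$ to $\ell^1$ and from $L^\infty$ to $\ell^\infty$, hence from $L^{q,\infty}$ to $\ell^{q,\infty}$ for $1<q<\infty$. So it suffices to prove that, for $A>0$,
\begin{equation}\label{eq:level}
\bigl|\{x\in\R^d:|K_R(x)|>AH\}\bigr|\lesssim|R|H^{-2}A^{-4}\min\{1,M^{2/3}\lambda^{1/3}A^{-2}\}.
\end{equation}
For $A\lesssim1$ this follows from the Plancherel and Chebyshev inequalities. By Lemma~\ref{lem:reduction}(i), we may therefore assume that $A$ is large, that $A\lesssim\lambda^{1/2}$, and that $R$ is regular.

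Put $r=\eta A(m/t)^{1/2}\lesssim1$, where $\eta$ is a small constant, and let
\[
E_v=\{\tau\in W_v:\ |\Psi^{(k)}(\tau)|\le t^{-1}r^{-k}\text{ for }k=1,2,3\}.
\]
Applying Lemma~\ref{lem:vdc} on the complement of $E_v$, we bound the integral in Lemma~\ref{lem:reduction}(ii) by $C(|E_v|+r)$. Thus $|K_R(tv)|>AH$ implies $|E_v|\ge r$, and the left side of \eqref{eq:level} is at most $t^dr^{-1}\int|E_v|\,dv$.

Substitute $v_j=\tau\sin\xi_j$. The Jacobian is $\asymp|R|$. For fixed $\xi$, the condition on $\Psi'=\frac1{2\tau^2}-S(\xi)$ confines $\tau$ to a set of measure $O(1/(tr))$. By \eqref{eq:Psi}, $\xi$ satisfies
\[
m|P|\lesssim\frac m{tr^2}\asymp A^{-2},\qquad m^3|Q|\lesssim\frac{m^3}{tr^3}\asymp\lambda^{1/2}A^{-3}.
\]
Since $A^{-2}\lesssim\lambda^{1/2}A^{-3}$, Lemma~\ref{lem:sublevel} applies. We obtain the bound
\[
C\,\frac{t^d|R|}{tr^2}\cdot|R|A^{-2}\min\{1,M\lambda^{1/2}A^{-3}\}^{2/3},
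\]
which is \eqref{eq:level} because $t^d|R|/m\asymp H^{-2}$.
\end{proof}

The last lemma gives the estimate at the point where $\gamma_1=\gamma_2=\gamma_3$.

\begin{lemma}\label{lem:Z}
For every box, $\|T_Rf\|_{4,\infty}\lesssim t^{-d/4}\|f\|_{p_d}$.
\end{lemma}

\begin{proof}
Let $E\subset\Z^d$ be finite and nonempty, and let $A>0$. Let $N$ be the number of points at which $|T_R\one_E|>AH|E|$, and put
\[
X=m|E|^{1/d},\qquad Y=\frac{A^4H^2N}{|R|}\asymp\frac{(AH|E|)^4N}{t^{-d}m|E|^4}.
\]
We claim that $Y\lesssim X^{-36/35}$. The weak $\ell^4$ bound in Lemma~\ref{lem:weak} gives $Y\lesssim1$, so assume $X\ge1$. Then $|R||E|\gtrsim X^dM^{d-2}\ge X^4M^2$. The weak $\ell^6$ bound and the estimate $\|T_R\|_{2\to2}\lesssim1$ give, respectively,
\begin{equation}\label{eq:Y12}
Y\lesssim M^{2/3}\lambda^{1/3}A^{-2},\qquad Y\lesssim\frac{A^2}{|R||E|}\lesssim A^2X^{-4}M^{-2}.
\end{equation}
The second inequality proves the claim for $A\lesssim1$. So we may assume that $A$ is large and, by Lemma~\ref{lem:reduction}(i), that $R$ is regular.

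Take $\eps=\max\{\lambda^{-25/51},CA^{-2}\}$ with $C$ large. By Lemma~\ref{lem:reduction}(iii), $|K_{R,\eps}*\one_E|\le AH|E|/2$. The symbol of $K_R-K_{R,\eps}$ is bounded and supported in $R\cap\{m|P|\le2\eps\}$. Chebyshev's inequality and Lemma~\ref{lem:restriction} therefore give
\begin{equation}\label{eq:Y3}
Y\lesssim A^2\eps\Bigl(\frac M{|R||E|}\Bigr)^{2/7}\lesssim(1+A^2\lambda^{-25/51})X^{-8/7}M^{-2/7}.
\end{equation}
This proves the claim if $A^2\le\lambda^{25/51}$. Otherwise, take the geometric mean of the two bounds in \eqref{eq:Y12} and the bound \eqref{eq:Y3}, with weights $\frac12$, $\frac4{25}$ and $\frac{17}{50}$. The powers of $A$ and $\lambda$ cancel, leaving $Y\lesssim X^{-36/35}M^{-44/525}$. The claim is proved.

The bounds $Y\lesssim1$ and $Y\lesssim X^{-36/35}$ say that
\[
\|T_R\one_E\|_{4,\infty}\lesssim t^{-d/4}\min\bigl\{m^{1/4}|E|,\ m^{-1/140}|E|^{1-9/(35d)}\bigr\}.
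\]
Now apply Lemma~\ref{lem:interp}(i) with $\vartheta=35/36$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
In the first three steps we assume $q\ge2$.

\medskip\noindent\textbf{Step 1: high frequencies, $p=1$.}
Here $\alpha=1/2$ and we must estimate $\|K\|_q$. Let $K_m$ be the sum of the $K_R$ whose least scale is $m$. It has $O((1+\log(1/m))^{d-1})$ terms.

For $2\le q<4$, the first two bounds of Lemma~\ref{lem:weak} give $\|K_R\|_q\lesssim t^{-\gamma_1}m^{1/q}$, which is summable over all boxes. In the same way $\|K\|_{4,\infty}\lesssim t^{-d/4}$, and Lemma~\ref{lem:interp}(iii) settles $q=4$.

For $q=4+2\vartheta$ with $0<\vartheta<1$, the last two bounds of Lemma~\ref{lem:weak} give
\begin{equation}\label{eq:KRq}
\|K_R\|_q^q\lesssim t^{-d}m\bigl(H^2M^{2/3}\lambda^{1/3}\bigr)^\vartheta\le t^{-q\gamma_2}\,m^{1-(d-2)\vartheta}\prod_{j\ge2}\Bigl(\frac m{m_j}\Bigr)^{\vartheta/3}.
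\end{equation}
Summing the norms over $m_2,\dots,m_d$, we obtain
\begin{equation}\label{eq:Kmq}
\|K_m\|_q\lesssim t^{-\gamma_2}m^{3e(q)}=t^{-\gamma_3}\lambda^{e(q)},\qquad e(q)=\frac{d-2}6\Bigl(\frac{q_d}q-1\Bigr),\quad 4<q<6 .
\end{equation}
Note that $4<q_d\le5$. Summation over $m$ gives $t^{-\gamma_2}$ for $4<q<q_d$ and $t^{-\gamma_3}$ for $q_d<q<6$. Since $e(q)$ and $\gamma_2$ are affine in $1/q$, parts (ii) and (iii) of Lemma~\ref{lem:interp} give $t^{-\gamma_2}(\log t)^{1/q_d}$ at $q=q_d$.

By Lemma~\ref{lem:reduction}(i),
\begin{equation}\label{eq:Kminf}
\sum_{R\text{ of least scale }m}\|K_R\|_\infty\lesssim t^{-(d-1)/2}m^{2-d/2}=t^{-\sigma_d}\lambda^{-(d-4)/6}.
\end{equation}
The sum over $m$ is $O(t^{-\sigma_d})$ if $d\ge5$ and $O(t^{-3/2}\log t)$ if $d=4$. For $6\le q<\infty$, interpolate \eqref{eq:Kminf} with the case $q=11/2$ of \eqref{eq:Kmq}. This gives $\|K_m\|_q\lesssim t^{-\gamma_3}\lambda^{-c}$ with $c>0$, which is summable.

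\medskip\noindent\textbf{Step 2: high frequencies, $p>1$.}
Now $q\le p'<\infty$, so by Lemma~\ref{lem:LP} it suffices to bound each $T_R$ uniformly. In the $(\alpha,\beta)$-plane let
\[
O=(0,0),\qquad V_r=\Bigl(\frac12,\frac12-\frac1r\Bigr),\qquad Z=\Bigl(\frac12-\frac1{4d},\frac14\Bigr).
\]
The triangle $0\le\beta\le\alpha\le1/2$ is the union of the three convex polygons $OV_2V_4Z$, $V_4V_{q_d}Z$ and $OZV_{q_d}V_\infty$. On them, $\gamma^{\rm hi}=\min\{\gamma_1,\gamma_2,\gamma_3\}$ equals $\gamma_1$, $\gamma_2$ and $\gamma_3$, respectively.

At each vertex, $T_R$ has restricted weak type with bound $Ct^{-\gamma^{\rm hi}}$. This is clear at $O$ and $V_2$. At $V_4$, $V_{q_d}$, $V_\infty$ and $Z$ it follows from Lemma~\ref{lem:weak}, \eqref{eq:KRq}, \eqref{eq:Kminf} and Lemma~\ref{lem:Z}. Taking geometric means, we get the same at every point of each polygon.

Lemma~\ref{lem:interp}(i) turns this into $\|T_R\|_{p\to q}\lesssim t^{-\gamma^{\rm hi}}$ at every interior point of a segment that lies in one polygon and is not parallel to an axis. This covers all points with $p>1$ except those on $OV_2$ and $ZV_4$. On $OV_2$ the bound follows from $\ell^p\subset\ell^2$. On $ZV_4$ we have $q=4$ and $p\le p_d$, and Lemmas~\ref{lem:Z} and~\ref{lem:interp}(iii) give $t^{-d/4}(\log t)^{1/4}$.

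\medskip\noindent\textbf{Step 3: low frequencies.}
The bound for $U_\rho$ in Lemma~\ref{lem:low} is comparable to a monotone function of $\rho$ on each of $[t^{-1},t^{-1/3}]$ and $[t^{-1/3},1]$. Its sizes at $\rho=t^{-1},t^{-1/3},1$ are $t^{-\gamma_4},t^{-\gamma_5},t^{-\gamma_1}$. For $p>1$, Lemma~\ref{lem:LP} therefore gives $\|U^{\rm low}\|_{p\to q}\lesssim t^{-\gamma}$.

For $p=1$ we have $\|U_\rho\|_{1\to q}\lesssim t^{-\gamma_1}\rho^{d/2-1-2\beta}$, which sums to $O(t^{-\gamma_1})$ unless $(d,q)=(4,\infty)$. In that case the sum is $O(t^{-2}\log t)$, which is acceptable.

\medskip\noindent\textbf{Step 4: $q<2$.}
We have $U=\sum_nt^{2n+1}\Delta^n/(2n+1)!$. The kernel of $\Delta^n$ is supported in $|x|\le n$ and has $\ell^1$ norm at most $(4d)^n$. Hence $\sum_{|x|>Ct}|G(x)|\le1$ for large $C$. Let $U'$ be convolution with $G\one_{\{|x|\le Ct\}}$. By Steps 1--3, $\|U'\|_{p\to2}\lesssim\max\{1,t^{1-d\alpha}\}$.

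Split $f=\sum_kf_k$ along a tiling by cubes of side $t$. The functions $U'f_k$ have boundedly overlapping supports of size $O(t^d)$. By H\"older's inequality and $p\le q$,
\[
\|U'f\|_q\lesssim t^{-d\beta}\Bigl(\sum_k\|U'f_k\|_2^q\Bigr)^{1/q}\lesssim\max\{t^{-\gamma_1},t^{-\gamma_4}\}\|f\|_p .
\]
Since $\|U-U'\|_{p\to q}\le1\le t^{-\gamma_1}$, the proof is complete.
\end{proof}

\section{Sharpness of the estimates}

Fix a nonzero function $\phi\ge0$ that is smooth and supported in the unit ball, and put $b_{\zeta,r}(\xi)=\phi((\xi-\zeta)/r)$ for small $r$. Then $\|\check b_{\zeta,r}\|_p\lesssim r^{d/p'}$. We also use the following consequence of H\"older's inequality: if $q\ge2$ and a set $\Omega\subset\Z^d$ carries half of $\|u\|_2^2$, then
\begin{equation}\label{eq:mass}
\|u\|_q\gtrsim\|u\|_2\,|\Omega|^{-\beta}.
\end{equation}

\begin{lemma}\label{lem:packet}
Let $\zeta$ be close to $\xi^*$, let $r\ge t^{-1/3}$ be small, and let $\mu_1,\dots,\mu_d$ be the eigenvalues of $\nabla^2\omega(\zeta)$. Put $L_i=tr(|\mu_i|+r)$. Then, for $2\le q\le\infty$,
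\[
\|b_{\zeta,r}(D)G\|_q\gtrsim r^{d/2}(L_1\cdots L_d)^{-\beta}.
\]
\end{lemma}

\begin{proof}
Write $u=b_{\zeta,r}(D)G=(u_+-u_-)/(2i)$, where $\widehat u_\pm=e^{\pm it\omega}b_{\zeta,r}/\omega$. Since $|\nabla\omega|\gtrsim1$ near $\xi^*$ and $tr$ is large, integration by parts shows that $\int b_{\zeta,r}^2\,\omega^{-2}\cos(2t\omega)\,d\xi=o(r^d)$. Hence $\|u\|_2\asymp r^{d/2}$.

Let $e_i$ be orthonormal eigenvectors. On the support of $b_{\zeta,r}$ we have $t|e_i\cdot(\nabla\omega(\xi)-\nabla\omega(\zeta))|\lesssim L_i$, and also $1/r\le L_i$. By Plancherel's theorem,
\[
\|e_i\cdot(x\pm t\nabla\omega(\zeta))\,u_\pm\|_2\lesssim L_i\,r^{d/2}.
\]
By Chebyshev's inequality, half of $\|u\|_2^2$ lies in two boxes with sides $CL_1,\dots,CL_d$. As $L_i\ge1$, they contain $O(L_1\cdots L_d)$ lattice points. Now apply \eqref{eq:mass}.
\end{proof}

\begin{lemma}\label{lem:whitney}
Let $2\le q<\infty$ and $\vartheta=(q-4)/2$. For a small constant $\eta>0$,
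\[
\|G\|_q^q\gtrsim t^{-q\gamma_1}\sum_{m\le\eta}\ \sum_{t^{-1/3}\le r\le\eta m}r^{-\vartheta}m^{1-(d-2)\vartheta},
\]
where $m$ and $r$ are dyadic.
\end{lemma}

\begin{proof}
For any family of bumps $b=b_{\zeta,r}$ with boundedly overlapping supports,
\begin{equation}\label{eq:overlap}
\sum_b\|b(D)G\|_q^q\lesssim\|G\|_q^q .
\end{equation}
Indeed, the map $u\mapsto(b(D)u)_b$ is bounded on $\ell^2$ by Plancherel's theorem, and on $\ell^\infty$ because $\|\check b\|_1\lesssim1$.

Let $\xi'=(\xi_2,\dots,\xi_d)$ satisfy $\pi/2-\xi_j\asymp m$ for all $j\ge2$. By \eqref{eq:F}, the equation $P=0$ has a solution $\xi_1=h(\xi')$ with $\xi_1-\pi/2\asymp m$ and $|\nabla h|\lesssim1$. For each pair $(m,r)$, choose $\asymp(m/r)^{d-1}$ points $\xi'$ that are $r$-separated and satisfy $\pi/2-\xi_j\in[m,2m]$. Take the bumps of radius $r$ centred at $\zeta=(h(\xi')+Cr,\xi')$, with $C$ large. On the support of such a bump, $\xi_1-h(\xi_2,\dots,\xi_d)\asymp r$ and $\pi/2-\xi_2\asymp m$. So the whole family has bounded overlap.

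With $s=(s_1,\dots,s_d)^\top$, we have
\[
\nabla^2\omega=\omega^{-1}\operatorname{diag}(c_j)-\omega^{-3}ss^\top .
\]
At $\zeta$ this is a rank one matrix plus $O(m)$. Where $P=0$, it annihilates the vector $(s_j/c_j)_j$, by \eqref{eq:F}. Hence at $\zeta$ all but one of the eigenvalues are $O(m)$, and one of those is $O(r)$. It follows that $L_1\cdots L_d\lesssim t^dr^{d+1}m^{d-2}$. By Lemma~\ref{lem:packet}, the pair $(m,r)$ contributes to the left side of \eqref{eq:overlap} at least a constant times
\[
(m/r)^{d-1}r^{dq/2}\bigl(t^dr^{d+1}m^{d-2}\bigr)^{-q\beta}=t^{-q\gamma_1}r^{-\vartheta}m^{1-(d-2)\vartheta}.\qedhere
\]
\end{proof}

In dimension four, \cite[Remark 1.2]{BCH24} states the sharpness of the logarithm for an associated oscillatory integral. We need it for $G$ itself at all large times. We test $G$ against an anisotropic bump, as in \cite[Section 5]{YZ26}, but with a wider one.

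\begin{lemma}\label{lem:d4}
If $d=4$, then $\|G\|_\infty\gtrsim t^{-3/2}\log t$.
\end{lemma}

\begin{proof}
Put $\theta=\xi-\xi^*$, and use the linear coordinates $z_0=\sum_j\theta_j$ and $z_k=\theta_k+\theta_4$ for $k=1,2,3$. When $z_0=0$ we have $\sum_j\theta_j^3=3z_1z_2z_3$. With $\omega_*=\sqrt8$, Taylor's formula gives
\[
\omega=\omega_*+\frac{z_0}{\omega_*}-\frac{z_0^2}{2\omega_*^3}-\frac{z_1z_2z_3}{2\omega_*}+O(|z_0||\theta|^2+|\theta|^4).
\]
Choose a nonzero $\psi\in C_c^\infty((-1,1))$ with $\psi\ge0$ and $\widehat\psi\ge0$. Let
\[
b=\psi(t^{1/2}z_0)\prod_{k=1}^3\psi(t^{3/10}z_k),\qquad y=t\nabla\omega(\xi^*).
\]
The Fourier transform of $b$ decays rapidly away from a parallelepiped whose widths are $\gtrsim1$. Hence $\sum_{x\in\Z^4}|\int e^{i(y-x)\cdot\xi}b\,d\xi|\lesssim1$, and
\[
\|G\|_\infty\gtrsim|I_+-I_-|,\qquad I_\pm=\int e^{i(y\cdot\theta\pm t\omega)}\frac b\omega\,d\xi .
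\]
One integration by parts in $z_0$ gives $I_+=O(t^{-19/10})$.

The support of $b$ has measure $O(t^{-7/5})$, and on it $t$ times the Taylor remainder is $O(t^{-1/10})$. So, up to an error $O(t^{-3/2})$, $|I_-|$ is a constant multiple of
\[
t^{-7/5}\Bigl|\int e^{iz_0^2/(2\omega_*^3)}\psi(z_0)\,dz_0\Bigr|\cdot\iint\widehat\psi(Lz_1z_2)\psi(z_1)\psi(z_2)\,dz_1dz_2,\qquad L=\frac{t^{1/10}}{2\omega_*}.
\]
The first integral is a nonzero constant. The second has a nonnegative integrand, which is $\gtrsim1$ when $|z_1|$, $|z_2|$ and $L|z_1z_2|$ are small. It is therefore $\gtrsim L^{-1}\log L$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For $\beta<0$ we have $\gamma=\min\{\gamma_1,\gamma_4\}$, since $\gamma_2,\gamma_3\ge\gamma_1$ and $\gamma_5=\frac13\gamma_4+\frac23\gamma_1-\frac23\beta$. For $q=\infty$ we have $\gamma=\gamma_3$. We consider each exponent in the range where it can be the minimum.

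\medskip\noindent\textbf{The exponents $\gamma_1$, $\gamma_2$ and the logarithms.}
Testing on a point mass gives $\|U\|_{p\to q}\ge\|G\|_q$. For $2\le q<\infty$ we use Lemma~\ref{lem:whitney}. A term with $r\asymp m\asymp1$ gives $\|G\|_q\gtrsim t^{-\gamma_1}$. A term with $r\asymp t^{-1/3}$ and $m\asymp1$ gives $\|G\|_q\gtrsim t^{-\gamma_2}$.

If $q=4$, then $\vartheta=0$, and summing over $r$ with $m\asymp1$ gives $\|G\|_4^4\gtrsim t^{-d}\log t$. If $q=q_d$, then $(d-2)\vartheta=1$, and summing over $m$ with $r\asymp t^{-1/3}$ gives $\|G\|_q^q\gtrsim t^{-q\gamma_2}\log t$. In the two corresponding cases of the theorem, $\gamma$ equals $\gamma_1$ and $\gamma_2$ respectively. The third logarithm is Lemma~\ref{lem:d4}.

For $q<2$, H\"older's inequality bounds $\|G\|_2\gtrsim1$ by a geometric mean of $\|G\|_q$ and $\|G\|_3\lesssim t^{-d/6}$. This gives $\|G\|_q\gtrsim t^{-\gamma_1}$.

\medskip\noindent\textbf{The exponent $\gamma_3$, for $q\ge2$.}
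Take $\widehat f=b_{\xi^*,r}$ with $r=t^{-1/3}$. The Hessian at $\xi^*$ has rank one, so $L_1\cdots L_d\asymp t^{(d+1)/3}$. By Lemma~\ref{lem:packet},
\[
\|Uf\|_q/\|f\|_p\gtrsim r^{d\alpha}t^{-(d+1)\beta/3}=t^{-\gamma_3}.
\]

\noindent\textbf{The exponent $\gamma_4$.}
Take $\widehat f=b_{0,1/(2t)}$. On its support $\sin(t\omega)/\omega\ge t/2$, so $|Uf(x)|\gtrsim t^{1-d}$ for $|x|\le t$. Hence $\|Uf\|_q/\|f\|_p\gtrsim t^{1-d+d/q+d/p'}=t^{-\gamma_4}$.

\medskip\noindent\textbf{The exponent $\gamma_5$, for $q\ge2$.}
Let $\rho=t^{-1/3}$, and take $\widehat f=b_{\zeta,\rho}$ with $|\zeta|=2\rho$. As in Lemma~\ref{lem:packet}, $\|Uf\|_2\asymp\rho^{d/2-1}$. On the support of $\widehat f$ we have $|\nabla\omega|^2=1+O(\rho^2)$ and $\nabla^2\omega=O(1/\rho)$. Applying $-\Delta_\xi-t^2$ to $e^{\pm it\omega}\widehat f/\omega$, we find
\[
\|(|x|^2-t^2)Uf\|_2\lesssim(t^2\rho^2+t/\rho+\rho^{-2})\rho^{d/2-1}\lesssim t^{4/3}\|Uf\|_2 .
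\]
So half of $\|Uf\|_2^2$ lies in the shell $\bigl||x|-t\bigr|\le Ct^{1/3}$, which has $O(t^{d-2/3})$ points. By \eqref{eq:mass},
\[
\|Uf\|_q/\|f\|_p\gtrsim\rho^{d\alpha-1}t^{-(d-2/3)\beta}=t^{-\gamma_5}.\qedhere
\]
\end{proof}

The same argument determines the other half of the solution operator.

\begin{corollary}\label{cor:cos}
Under the hypotheses of Theorem~\ref{thm:main}, and with the same $\nu$,
\[
\|\cos(t\sqrt{-\Delta})\|_{\ell^p\to\ell^q}\asymp|t|^{-\min\{\gamma_1,\gamma_2,\gamma_3\}}(\log|t|)^\nu .
\]
\end{corollary}

\begin{proof}
Steps 1 and 2 hold for any $a\in C_c^\infty((0,\infty))$. The bounds of Lemma~\ref{lem:low} gain factors $1/t$ and $\rho$. The exponents $\gamma_4$ and $\gamma_5$ in Step 3 are thus replaced by $\gamma_4+1\ge\gamma_1$ and $\gamma_5+\frac13\ge\gamma_3$. In Step 4, use $\|\cos(t\sqrt{-\Delta})\|_{p\to2}\le1$. The lower bounds for $\gamma_1$, $\gamma_2$, $\gamma_3$ and the logarithms use only frequencies near $\xi^*$, and their proofs apply with $\cos(t\omega)$ in place of $\sin(t\omega)/\omega$.
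\end{proof}

\section*{Declaration on the Use of AI}
This paper, including its proofs, was produced by an AI system. It has not been refereed.

\end{document}
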